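\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Furstenberg schemes with any number of rich directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor depending only on $n$ and $k$, the least degree of a $0$-dimensional subscheme of $\A^n/\F_q$ having an $m$-rich $k$-plane in a prescribed proportion of all directions. There is no restriction on $m$, on $q$, or on the proportion. The proof encloses a non-reduced scheme in curves of controlled multiplicity and counts the tangent lines of their branches.
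\end{abstract}

\maketitle

\section{Introduction}

The finite field Kakeya problem, posed by Wolff~\cite{Wol} and solved by Dvir~\cite{Dvi}, concerns subsets of $\F_q^n$ that contain a line in each direction. If one asks only for a large intersection, and replaces lines by $k$-planes, one arrives at the {\em $k$-plane Furstenberg problem}. Ellenberg and Erman~\cite{EE} obtained the first general bound for this problem by extending it from finite sets to finite schemes.

Let $S$ be a $0$-dimensional subscheme of $\A^n/\F_q$, and write $|S|$ for its degree. For a direction $V\in\Gr(k,n)(\F_q)$, let $T_{n,k}(S)(V)$ be the largest value of $|S\cap V'|$ over the $k$-planes $V'$ parallel to $V$. Call $V$ an \defi{$m$-rich direction} if $T_{n,k}(S)(V)\geq m$. The main theorem of \cite{EE}, Theorem~1.5 there, says that if {\em every} direction is $m$-rich and $m\leq q^k$, then
\begin{equation}\label{eq:EE}
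|S|\gtrsim m^{n/k}.
\end{equation}
(Constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $n$ and $k$.) We ask what happens when both hypotheses are dropped.

\begin{question}\label{q:main}
What is the least degree $N(m,\delta)$ of a $0$-dimensional subscheme of $\A^n/\F_q$ with at least $\delta\,|\Gr(k,n)(\F_q)|$ directions that are $m$-rich?
\end{question}

Here is what was known. When $k=n-1$, the dichotomy in \cite[Theorem~1.7]{EE} bounds the number of rich directions. The passage to smaller $k$ in \cite{EE} uses the richness of all directions. Dhar, Dvir and Lund~\cite{DDL1} improved the constant in \eqref{eq:EE} under the same two hypotheses.

More is known when $S$ is a subset of $\F_q^n$. In that case \cite{DDL2} gives \eqref{eq:EE} with constant $2^{-n}$, and gives $|S|\gtrsim mq^{n-k}$ once $m/q$ is large. Subsets with only a fraction of rich directions are treated by Dhar and Dvir~\cite{DD}, by Lund and Zhang~\cite{LZ}, and by Kumar and Mon, who obtain $|S|\gtrsim\delta mq^{n-k}$ for $m\geq 8q$ (we quote this from \cite[\S1.4]{Lun}). Those arguments use the points of $S$, and a fat point shows that the bound $mq^{n-k}$ is false for schemes.

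Our main theorem answers Question~\ref{q:main} for all values of the parameters. Throughout the paper $h=n-k$. For $1\leq r\leq k$ and $0\leq j\leq h$, put
\[
\Theta_{r,j}=m^{j/r}\big\lceil\delta q^{r(h-j)}\big\rceil,
\qquad
\Theta_{\log}=\begin{cases}\dfrac{m}{\log m}\big\lceil\delta q^{k-1}\big\rceil&\text{if }n=2k\geq4,\\[2mm]
\infty&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{th:main}
Let $1\leq k<n$. For every prime power $q$, every $m\geq2$ and every $0<\delta\leq1$,
\[
N(m,\delta)\asymp m\,\Theta,\qquad\text{where}\quad
\Theta=\min\Big\{\min_{0\leq j\leq h}\Theta_{1,j},\ \min_{0\leq j\leq h}\Theta_{k,j},\ \Theta_{\log}\Big\}.
\]
\end{thm}

The quantity $m\Theta_{r,j}$ is the cost of a union of fat points, each lying in a subspace of dimension $r+j$ and serving the $k$-planes that meet this subspace in dimension $r$. Only $r=1$ and $r=k$ turn out to matter. Two special cases show how the theorem extends \eqref{eq:EE}.

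\begin{cor}\label{co:special}
\begin{enumerate}
\item For every $m\geq 2$ we have $N(m,1)\asymp\min\{m^{n/k},\,mq^{n-k}\}$.
\item Suppose that $q\leq m\leq q^k$ and $n\neq2k$. Then \eqref{eq:EE} holds as soon as the proportion of $m$-rich directions is at least $\max\{m^{h/k}q^{-h},\,m^{1/k}q^{-k}\}$. As $m\to\infty$, no proportion of smaller order suffices.
\end{enumerate}
\end{cor}

For instance, for $q$-rich $2$-planes in $\A^5$, a proportion $q^{-3/2}$ of the directions already forces the bound $|S|\gtrsim q^{5/2}$ that \eqref{eq:EE} derives from all of them.

\begin{remark}
The logarithmic term cannot be omitted. If $n=2k\geq4$, the theorem gives
\[
N(q,q^{1-k})\asymp\frac{q^2}{\log q},
\]
whereas all the other terms give at least $q^2$. The scheme responsible has its degree spread evenly over $\log q$ scales; see Example~\ref{ex:log}.
\end{remark}

The same method addresses a second problem from \cite{EE}. Section~8 of that paper formulates a restriction inequality for $T_{n,k}(S)$, shows that it fails for general schemes, and asks whether it holds under a geometric condition. Question~8.1 there proposes containment in a complete intersection of degree $Q$. We prove that this condition works, with the best possible dependence on $Q$.

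\begin{thm}\label{th:restriction}
Let $S\subseteq\A^n/\F_q$ be contained in a $0$-dimensional intersection of $n$ hypersurfaces of degree at most $Q$. Then
\[
\sum_{V\in\Gr(k,n)(\F_q)}T_{n,k}(S)(V)^n\lesssim(q+Q)^{k(n-k)}\,|S|^k,
\]
and the factor $(q+Q)^{k(n-k)}$ has the optimal order for all $q$ and $Q$.
\end{thm}

\begin{remark}
For $Q\lesssim q$ this is the inequality $\|T_{n,k}(S)\|_n\lesssim|\Gr(k,n)(\F_q)|^{1/n}|S|^{k/n}$ of \cite[\S8]{EE}. For subsets of $\F_q^n$ it specializes to the indicator function case of \cite[Conjecture~4.13]{EOT}. The condition $Q\lesssim q$ does not cover all the schemes that \cite{EE} attaches to real-valued functions. We also make no attempt to optimize constants in either theorem.
\end{remark}

Section~\ref{sec:notation} collects background, and Section~\ref{sec:sketch} describes the argument informally. Sections~\ref{sec:curves} and~\ref{sec:tree} contain the two main constructions, and Section~\ref{sec:lower} deduces the lower bound in Theorem~\ref{th:main}. Theorem~\ref{th:restriction} is proved in Section~\ref{sec:restriction}. The examples in Section~\ref{sec:examples} give the upper bound, and Corollary~\ref{co:special} is deduced there.

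\section{Notation and Background}\label{sec:notation}

Let $K$ be an algebraic closure of $\F_q$. Subspaces of $K^n$ are always linear. A subspace or a linear form is \defi{rational} if it is defined over $\F_q$. Let $R=K[[x_1,\dots,x_n]]$, with maximal ideal $\fm$. A \defi{cluster} is a closed subscheme $Z\subseteq\Spec R$ of finite length $|Z|$, possibly empty. It has \defi{radius at most $d$} if its ideal $I_Z$ contains $\fm^d$. Unions and intersections are scheme-theoretic.

Suppose that $Z$ has radius at most $d$. Filtering its coordinate ring by the powers of a linear form $z$, and then iterating, we get
\begin{equation}\label{eq:radius}
|Z|\leq d\,|Z\cap\{z=0\}|,\qquad |Z\cap E|\leq d^{\dim E}\quad\text{for every subspace }E.
\end{equation}

We pass from schemes to clusters by the dilation of \cite[Lemma~4.1]{EE}.

\begin{lemma}\label{lem:dilate}
For each $0$-dimensional $S\subseteq\A^n/\F_q$ there is a cluster $S_0$ with $|S_0|=|S|$ and $|S_0\cap V|\geq T_{n,k}(S)(V)$ for all $V$. If polynomials of degree less than $\rho$ span the coordinate ring of $S$, then $S_0$ has radius at most $\rho$.
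\end{lemma}

\begin{proof}
Extend scalars to $K$. For a polynomial ideal $I$, the ideal $I^{\rm top}$ generated by the top-degree forms of its elements has the same colength as $I$. Let $S_0$ be defined by $I_S^{\rm top}$. If $V'$ is parallel to $V$, then $I_S^{\rm top}+I_V\subseteq(I_S+I_{V'})^{\rm top}$, which gives the inequality. Under the last hypothesis, each monomial of degree $\rho$ is the top-degree form of an element of $I_S$.
\end{proof}

The main input from commutative algebra is Lech's inequality, in the following form.

\begin{lemma}\label{lem:lech}
A proper ideal $J$ of finite colength $a$ in $K[[y_1,\dots,y_s]]$ contains $s$ elements that generate an ideal of colength at most $s!\,a$.
\end{lemma}

\begin{proof}
By \cite[Theorem~3]{Lec}, the Hilbert--Samuel multiplicity of $J$ is at most $s!\,a$. Since $K$ is infinite, $J$ has a reduction generated by $s$ elements, and this reduction has the same multiplicity~\cite{NR}. In a regular local ring the multiplicity of a parameter ideal equals its colength.
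\end{proof}

\begin{lemma}\label{lem:union}
If a cluster $Z$ lies in the union of closed subschemes $Y_1,\dots,Y_t$ of $\Spec R$, then $|Z|\leq n!\,t^n\sum_i|Z\cap Y_i|$.
\end{lemma}

\begin{proof}
The ideal $J=\bigcap_i(I_Z+I_{Y_i})$ has colength at most $\sum_i|Z\cap Y_i|$, and $J^t\subseteq\prod_i(I_Z+I_{Y_i})\subseteq I_Z$. If $J=R$, then $Z$ is empty. Otherwise choose $g_1,\dots,g_n\in J$ by Lemma~\ref{lem:lech}. They form a regular sequence, so the ideal $(g_1^t,\dots,g_n^t)\subseteq I_Z$ has $t^n$ times the colength of $(g_1,\dots,g_n)$.
\end{proof}

Logarithms enter through the following sum.

\begin{lemma}\label{lem:sum}
Let $p\leq n$. For $1\leq i\leq p$, let $0\leq r_i\leq n$ and $1\leq j_i\leq n$ be integers. Suppose that $\sigma=\min_i j_i/r_i$ is finite and is attained at exactly $t$ indices. Then for all $X>0$,
\[
\sum_{b\in\mathbb Z_{\geq0}^p:\ 2^{\sum j_ib_i}\leq X}2^{\sum r_ib_i}\ \lesssim\ X^{1/\sigma}\log^{t-1}(2+X).
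\]
\end{lemma}

\begin{proof}
Say the minimum is attained at $i=1$. The geometric series in $b_1$ has sum $\lesssim X^{1/\sigma}\prod_{i\geq2}2^{(r_i-j_i/\sigma)b_i}$. For each of the other $t-1$ minimizing indices, $b_i$ takes $O(\log(2+X))$ values. The remaining indices give convergent geometric series.
\end{proof}

\section{Sketch of the proof}\label{sec:sketch}

By Lemma~\ref{lem:dilate} we may assume that $S$ is a cluster. We want to know how often it has a large intersection with $V=\{\ell_1=\dots=\ell_h=0\}$, where the $\ell_a$ are random rational forms.

Using Lech's inequality, we break $S$ into layers, one for each power of two $d$. The layer of scale $d$ has radius at most $d$ and lies on a formal curve of some multiplicity $D$. The products $dD$ add up to $O(|S|)$. Each branch of the curve is either transverse to some hyperplane $\{\ell_a=0\}$ or tangent to $V$.

In the first case we {\em cut} with that hyperplane. This divides the bound on the degree by $d$ and leaves the intersection with $V$ unchanged. In the second case we {\em slice} with a general hyperplane. This divides the bound on the degree by $d$ and the intersection with $V$ by at most $d$, and we learn that $V$ contains a line from a short list, which is improbable.

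Repeating this, we record the cuts and slices as a lattice path in a $k\times h$ rectangle. The least slope along the path determines a power of $m$, and an area above the path determines a power of $q$. A logarithm appears when the least slope is attained more than once.

One difficulty is that $V$ may be tangent to many different branches, while we can afford to follow only one class of them. We follow the heaviest class and control the others by counting pairs, as in the classical Cauchy--Schwarz bound for incidences. The pair count is strong enough at those steps where the slope reaches a new low, and those are the only steps at which we need it.

\section{The curves $C_d$}\label{sec:curves}

A \defi{curve} is a closed subscheme $C=\Spec R/\mathfrak a$, possibly empty, all of whose associated primes have dimension one. These primes are its \defi{branches}. For a branch $\mathfrak p$, the normalization of $R/\mathfrak p$ is $K[[t]]$, and there $(x_1,\dots,x_n)=t^av+O(t^{a+1})$ for some nonzero $v\in K^n$. The \defi{tangent} of the branch is the line $Kv$, and its \defi{weight} is $a$ times the length of $(R/\mathfrak a)_{\mathfrak p}$. If $C$ lies in a subspace, so do its tangents.

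For a set $B$ of branches, let $\nu(B)$ be its total weight, and let $C(B)$ be the curve defined by the corresponding primary components of $\mathfrak a$. Write $\nu(C)$ for the total weight of all branches. A finite union of curves is a curve, and $\nu$ is subadditive under unions. The length of a proper hyperplane section of a curve is the sum over its branches of the order of vanishing times the generic length \cite[Appendix~A.2--A.3]{Ful}. Hence, for a linear form $z$,
\begin{equation}\label{eq:weight}
|C(B)\cap\{z=0\}|\geq\nu(B),\quad\text{with equality if $z$ vanishes on no tangent of $B$.}
\end{equation}

\subsection{Decomposition into layers}

\begin{prop}\label{prop:layers}
Let $Z$ be a cluster of radius at most $\rho$ in a nonzero subspace $E$, where $\rho$ is a power of two. For each $d\in\{1,2,4,\dots,\rho\}$ there are a curve $C_d\subseteq E$ and a cluster $Z_d\subseteq C_d$ of radius at most $d$ such that
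\begin{enumerate}
\item $|Z\cap V|\leq n\sum_d|Z_d\cap V|$ for every subspace $V$;
\item $\sum_d d\,\nu(C_d)\lesssim|Z|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y_1,\dots,y_s$ be coordinates on $E$, let $A$ be the coordinate ring of $Z$, and put $A_d=A/\fm^dA$. Given $d$, set $e=\lfloor d/(2n)\rfloor$ and $e'=\lfloor d/(4n)\rfloor$. Let $Z_{d,i}\subseteq E$ be defined by the annihilator of $y_i^e\in A_d$. Its coordinate ring is isomorphic to $y_i^eA_d$ as a module, and its radius is at most $d$. Put $Z_d=\bigcup_iZ_{d,i}$.

Let $\bar A=A/I_VA$ and $\bar A_d=\bar A/\fm^d\bar A$. The module $y_i^e\bar A_d$ is a quotient of $y_i^eA_d$ killed by $I_V$, so its dimension is at most $|Z_{d,i}\cap V|$. Each monomial of degree $\lfloor d/2\rfloor$ in the $y_i$ is divisible by some $y_i^e$. Thus
\[
\dim\fm^{\lfloor d/2\rfloor}\bar A/\fm^d\bar A\leq\sum_i\dim y_i^e\bar A_d\leq n\,|Z_d\cap V|.
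\]
Summing over $d$ proves (1).

Next let $a_{d,i}=|Z_{d,i}\cap\{y_i=0\}|=\dim y_i^eA_d/y_i^{e+1}A_d$. The dimension of $y_i^tA_d/y_i^{t+1}A_d$ is nonincreasing in $t$, so
\[
\frac{d}{4n}\,a_{d,i}\leq(e-e'+1)\,a_{d,i}\leq\dim y_i^{e'}A_d\leq\sum_{e'\leq t<d}\dim\fm^tA/\fm^{t+1}A.
\]
A given $t$ occurs on the right only when $t+1\leq d<4n(t+1)$, which holds for $O(1)$ powers of two. Therefore $\sum_{d,i}d\,a_{d,i}\lesssim|Z|$.

If $Z_{d,i}$ is empty, let $C_{d,i}$ be empty. Otherwise apply Lemma~\ref{lem:lech} to the image of the ideal of $Z_{d,i}$ in $K[[y_1,\dots,y_s]]/(y_i)$. Lifting, we get $g_1,\dots,g_{s-1}$ in the ideal of $Z_{d,i}$ such that $(g_1,\dots,g_{s-1},y_i)$ has colength at most $(s-1)!\,a_{d,i}$. So the $g$'s cut out a complete intersection curve $C_{d,i}\subseteq E$ containing $Z_{d,i}$, and $\nu(C_{d,i})\leq(s-1)!\,a_{d,i}$ by \eqref{eq:weight}. The curves $C_d=\bigcup_iC_{d,i}$ satisfy (2).
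\end{proof}

\subsection{Cuts and slices}

Let $Z$ be a cluster of radius at most $d$ on a curve $C$. For a linear form $\lambda$, let $B(\lambda)$ be the set of branches on whose tangent $\lambda$ does not vanish. Fix a linear form $z$ that vanishes on no tangent of $C$, and let $B$ be any set of branches. We define the \defi{cut} and the \defi{slice}
\[
Z[\lambda]=Z\cap C(B(\lambda))\cap\{\lambda=0\},\qquad Z[z,B]=Z\cap C(B)\cap\{z=0\}.
\]
By \eqref{eq:weight},
\begin{equation}\label{eq:sizes}
|Z[\lambda]|\leq\nu(C),\qquad|Z[z,B]|\leq\nu(B).
\end{equation}

\begin{lemma}\label{lem:split}
Let $V=\{\ell_1=\dots=\ell_h=0\}$, and suppose that every branch whose tangent lies in $V$ belongs to $B\cup B'$. Then
\[
|Z\cap V|\lesssim\sum_{a=1}^h|Z[\ell_a]\cap V|+d\,|Z[z,B]\cap V|+d\,|Z[z,B']\cap V|.
\]
\end{lemma}

\begin{proof}
The curve $C$ is the union of $C(B)$, $C(B')$ and the curves $C(B(\ell_a))$. Apply Lemma~\ref{lem:union} to $Z\cap V$. Since $\ell_a$ vanishes on $V$, we have $Z\cap V\cap C(B(\ell_a))=Z[\ell_a]\cap V$. The other two terms are bounded by \eqref{eq:radius}.
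\end{proof}

\section{The tree of cuts and slices}\label{sec:tree}

Fix a cluster $S$. Choose rational linear forms $\ell_1,\dots,\ell_h$ independently and uniformly at random, and let $V$ be their common kernel. We have $\dim V=k$ with probability at least $\prod_{i\geq1}(1-2^{-i})>1/4$. Conditionally on this event, $V$ is uniform in $\Gr(k,n)(\F_q)$.

\subsection{Paths}

A \defi{path} $w$ is a sequence of points $(r_1,j_1),\dots,(r_p,j_p)$ in $[0,k]\times[0,h]$, reached from $(0,0)$ by unit steps. A step that increases $j$ is a cut, and a step that increases $r$ is a slice. No step is taken after $r$ reaches $k$, and a path with $r_p=k$ is \defi{complete}. There are $O(1)$ paths.

The \defi{slope} of $(r_i,j_i)$ is $j_i/r_i\in[0,\infty]$. The point is \defi{critical} if its slope is at most $h/k$ and at most the slope of every earlier point of $w$. A critical point is necessarily reached by a slice. Let $u(w)$ be the first coordinate of the last critical point, or $0$ if there is none. Let $\kappa(w)$ be the area of the union of the rectangles $[0,r]\times[j,h]$ over the critical points $(r,j)$. Appending a critical point $(r,j)$ to $w$ increases $\kappa$ by $(r-u(w))(h-j)$.

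\subsection{Constructing the tree}

We build a finite rooted tree, which does not depend on the forms $\ell_a$. Each node $v$ carries the following data:
\begin{itemize}
\item a path $w$ ending at some $(r,j)$, and powers of two $d_1\geq\dots\geq d_p$, the \defi{scales} of its steps;
\item a set $J\subseteq\{1,\dots,h\}$ of size $j$, and rational forms $\lambda_a$ for $a\in J$, with common kernel $W$;
\item a rational subspace $U\subseteq W$ of dimension $u(w)$;
\item a subspace $L$ with $\dim(L\cap F)=\max\{0,\dim F-r\}$ for every rational subspace $F$;
\item a cluster $S_v\subseteq L\cap W$ of radius at most $d_p$.
\end{itemize}
The root has the empty path, $U=0$, $L=W=K^n$ and $S_v=S$, and we let $d_0$ be any power of two bounding the radius of $S$. Nodes with $r=k$ have no children.

Suppose that $r<k$, so that $\dim(L\cap W)\geq n-r-j\geq1$. Apply Proposition~\ref{prop:layers} to $S_v\subseteq L\cap W$ with $\rho=d_p$. For each $d$ this gives a cluster $Z_d$ on a curve $C_d\subseteq L\cap W$. We call the pair $(v,d)$ a \defi{layer} and write $D_{v,d}=\nu(C_d)$, so that
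\begin{equation}\label{eq:layermass}
\sum_d d\,D_{v,d}\lesssim|S_v|.
\end{equation}
Choose a linear form $z$ that vanishes on no tangent of $C_d$ and on no nonzero subspace $L\cap F$ with $F$ rational. This is possible because $K$ is infinite and there are finitely many conditions. The layer $(v,d)$ produces the following children $v'$. Their new step has scale $d$, and data that we do not mention are inherited.

\begin{enumerate}
\item[(a)] For each $a\notin J$ and each rational form $\lambda$ vanishing on $U$, there is a child reached by a cut. We add $a$ to $J$, and set $\lambda_a=\lambda$ and $S_{v'}=Z_d[\lambda]$.
\item[(b)] If the point $(r+1,j)$ would not be critical, there is one child reached by a slice. We replace $L$ by $L\cap\ker z$, and set $S_{v'}=Z_d[z,B]$, where $B$ consists of all the branches.
\item[(c)] If $(r+1,j)$ would be critical, we first label the branches of $C_d$. Given a branch with tangent $\tau$, let $F\subseteq W$ be the smallest rational subspace containing $U$ and $\tau$. Since $\tau\subseteq L\cap F$, we have $\dim F\geq r+1$. Label the branch with a rational subspace $U'$ of dimension $r+1$ such that $U\subseteq U'\subseteq F$. Let $B_{U'}$ be the set of branches with label $U'$.

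For each rational $U'$ of dimension $r+1$ with $U\subseteq U'\subseteq W$, there is a child reached by a slice. We replace $U$ by $U'$ and $L$ by $L\cap\ker z$, and set $S_{v'}=Z_d[z,B_{U'}]$.
\end{enumerate}

Let $P_v$ be the product of the scales of the slices leading to $v$, and let $\Gamma_v$ be the product of the scales of the cuts. The \defi{mass} of $v$ is $M_v=P_v\Gamma_v|S_v|$. If we write $d_i=2^{b_i+\dots+b_p}$ with integers $b_i\geq0$, then
\begin{equation}\label{eq:b}
P_v=2^{\sum r_ib_i},\qquad\Gamma_v=2^{\sum j_ib_i},\qquad d_p=2^{b_p}.
\end{equation}

\subsection{Visited nodes}

Let $\cE_v$ be the event that $\ell_a=\lambda_a$ for all $a\in J$ and $U\subseteq V$. Conditionally on $\cE_v$, the other $h-j$ forms are independent and uniform among the rational forms vanishing on $U$. So for rational $F$ with $U\subseteq F\subseteq W$,
\begin{equation}\label{eq:prob}
\Pr(F\subseteq V\mid\cE_v)=q^{-(\dim F-\dim U)(h-j)}.
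\end{equation}

If $\dim V>k$, no node is \defi{visited}. If $\dim V=k$, the root is visited, and in each layer of a visited node we visit the following children:
\begin{itemize}
\item those of type (a) with $\lambda=\ell_a$;
\item the child of type (b), or else one child of type (c) that maximizes $\nu(B_{U'})$ subject to $U'\subseteq V$, with ties broken by a fixed rule.
\end{itemize}
By induction $\cE_v$ holds whenever $v$ is visited, and in particular the required children exist. At most $h!$ visited nodes have a given path and given scales.

For a layer of type (c), we define on $\cE_v$ the \defi{discarded weight}
\[
\nu^*_{v,d}=\sum_{U'\subseteq V}\nu(B_{U'})-\max_{U'\subseteq V}\nu(B_{U'}).
\]
Below, $v\sim w$ means that the node $v$ has path $w$.

\begin{lemma}\label{lem:mass}
For every path $w$ and every choice of the forms $\ell_a$,
\[
\sum_{v\sim w,\ v\text{ visited}}M_v\lesssim|S|.\qquad\text{Moreover,}\qquad\sum_{v\sim w}\Pr(\cE_v)\,M_v\lesssim q^{-\kappa(w)}|S|.
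\]
\end{lemma}

\begin{proof}
We induct on the length of $w$. A layer $(v,d)$ has at most $h+1$ visited children, and by \eqref{eq:sizes} each has mass at most $P_v\Gamma_v\,dD_{v,d}$. With \eqref{eq:layermass}, this gives the first bound.

For the second, sum $\Pr(\cE_{v'}\mid\cE_v)\,|S_{v'}|$ over the children of one type in the layer. For type (a) the sum is at most $hD_{v,d}$, because for fixed $a$ the events $\ell_a=\lambda$ are disjoint. For type (b) it is at most $D_{v,d}$. For type (c) the sets $B_{U'}$ partition the branches, so by \eqref{eq:sizes} and \eqref{eq:prob} it is at most $q^{-(r+1-\dim U)(h-j)}D_{v,d}$. The exponent here matches the increase in $\kappa$. Now use \eqref{eq:layermass} again.
\end{proof}

For a complete path $w$, define the random variable
\[
Y_w=\sum_{v\sim w,\ v\text{ visited},\ S_v\neq\emptyset}P_v.
\]
Call a path $w$ \defi{interrupted} if it ends at a critical point $(r,j)$ with $r<k$. In that case let $w^-$ be $w$ without its last step, and define
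\[
Y_w=\sum_{v\sim w^-,\ v\text{ visited}}\ \sum_d\ dP_v\min\{\nu^*_{v,d},\,d^{k-r}\}.
\]

\begin{lemma}\label{lem:pointwise}
If $\dim V=k$, then $|S\cap V|\lesssim\sum_wY_w$, where $w$ runs over the complete and the interrupted paths.
\end{lemma}

\begin{proof}
Let $v$ be a visited node whose path ends at $(r-1,j)$, with $r\leq k$. Apply Proposition~\ref{prop:layers}(1), and then apply Lemma~\ref{lem:split} in each layer. The terms with $a\in J$ vanish, since $C_d\subseteq\ker\ell_a$. In a layer of type (b), take $B$ to be all the branches and $B'=\emptyset$.

In a layer of type (c), a branch whose tangent lies in $V$ has its label in $V$, because $V$ is rational and contains $U$. So we may take $B=B_{U'}$ for the visited label $U'$, and let $B'$ consist of the branches carrying any other label contained in $V$. The slice $Z_d[z,B']$ lies in $L\cap\ker z$, which meets $V$ in dimension $k-r$. By \eqref{eq:radius} and \eqref{eq:sizes},
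\[
|Z_d[z,B']\cap V|\leq\min\{\nu^*_{v,d},\,d^{k-r}\}.
\]
If $r=k$, the only possible label in $V$ is $V$ itself, and $\nu^*_{v,d}=0$. Altogether,
\[
P_v|S_v\cap V|\lesssim\sum_{\text{visited children }v'}P_{v'}|S_{v'}\cap V|+\sum_d dP_v\min\{\nu^*_{v,d},\,d^{k-r}\},
\]
where the last sum is present only if $(r,j)$ is critical and $r<k$.

Iterate this inequality from the root; the tree has depth at most $n$. At a node with a complete path we have $L\cap V=0$, so $|S_v\cap V|\leq1$.
\end{proof}

\section{Proof of the lower bound in Theorem~\ref{th:main}}\label{sec:lower}

By Lemma~\ref{lem:dilate}, we may assume that $S$ is a cluster with $|S\cap V|\geq m$ for a proportion at least $\delta$ of the rational $k$-dimensional subspaces $V$. Put $\theta=|S|/m$, so that $\theta\geq1$. We must show that $\theta\gtrsim\Theta$. Since $\Theta\leq\Theta_{k,h}=m^{h/k}$, we may assume that
\begin{equation}\label{eq:theta}
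\theta\leq m^{h/k}.
\end{equation}
By Lemma~\ref{lem:pointwise}, there are a constant $\eta=\eta(n,k)>0$ and a complete or interrupted path $w$ such that
\begin{equation}\label{eq:popular}
\Pr(Y_w\geq\eta m)\geq\eta\delta.
\end{equation}
In the next two proofs, $\epsilon\in(0,1)$ is a sufficiently small constant depending only on $n$ and $k$.

\begin{lemma}\label{lem:interrupted}
If $w$ is interrupted, then $\theta\gtrsim\Theta_{1,0}$.
\end{lemma}

\begin{proof}
Since $\theta\geq1$, it is enough to show that $\delta m\lesssim q^{-h}|S|$. Let $w$ end at $(r,j)$, and put $f=h-j$ and $u=u(w^-)$. We consider only layers $(v,d)$ with $v\sim w^-$ and $D_{v,d}>0$. For such a layer write
\[
\mu=dP_v\Gamma_vD_{v,d},\qquad\xi=\nu^*_{v,d}/D_{v,d}.
\]
When $v$ is visited, the layer contributes $\min\{\mu\xi/\Gamma_v,\ P_vd^{k-r+1}\}$ to $Y_w$. We have $\kappa(w^-)\geq uf$, so Lemma~\ref{lem:mass} and \eqref{eq:layermass} give
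\begin{equation}\label{eq:mu}
\sum_{\text{visited}}\mu\lesssim|S|,\qquad\sum_{(v,d)}\Pr(\cE_v)\,\mu\lesssim q^{-uf}|S|.
\end{equation}

By \eqref{eq:prob}, $\E(\xi\mid\cE_v)\leq q^{-(r-u)f}$. For nonnegative numbers $a_i$ with sum $a$, we have
\[
\Big(a-\max_ia_i\Big)^2\leq a^2-\sum_ia_i^2=\sum_{i\neq i'}a_ia_{i'}.
\]
Apply this to the weights of the labels contained in $V$. Two distinct labels span a rational subspace of $W$ of dimension at least $r+1$, so \eqref{eq:prob} gives $\E(\xi^2\mid\cE_v)\leq q^{-(r+1-u)f}$. By H\"older's inequality and \eqref{eq:mu},
\begin{equation}\label{eq:moment}
\E\sum_{\text{visited}}\mu\,\xi^{1+\beta}\lesssim q^{-(r+\beta)f}|S|\qquad(0\leq\beta\leq1).
\end{equation}
If $rf\geq h$, the case $\beta=0$ gives $\E Y_w\lesssim q^{-h}|S|$, and we are done by \eqref{eq:popular}.

Now suppose that $rf<h$, which forces $j\geq1$. Since $(r,j)$ is critical and $r<k$, we have $j/r\leq h/(r+1)$, that is, $(r+1)f\geq h$. Hence there is $\beta\in(0,1]$ with $(r+\beta)f=h$. We sort the visited layers into three classes.

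The first class consists of those with $\Gamma_v\leq\epsilon m^{j/k}$. Encode the scales of $v$, followed by $d$, as in \eqref{eq:b} for the path $w$. Then
\[
\Gamma_v=2^{\sum_{i\leq p}j_ib_i},\qquad P_vd^{k-r+1}=2^{\sum_{i<p}r_ib_i+kb_p}.
\]
For $i<p$, criticality gives $j_i/r_i\geq j/r>j/k>0$. So Lemma~\ref{lem:sum} applies with $r_p$ replaced by $k$, with $\sigma=j/k$ and $t=1$. This class contributes $O(\epsilon^{k/j}m)$ to $Y_w$.

The second class consists of the remaining layers with $\xi\leq\epsilon\Gamma_v/\theta$. By \eqref{eq:mu}, it contributes $O(\epsilon|S|/\theta)=O(\epsilon m)$. Fix $\epsilon$ so that the first two classes together contribute at most $\eta m/2$.

In the third class, $\Gamma_v\gtrsim m^{j/k}$ and $\xi\gtrsim\Gamma_v/\theta$. Using $h=j+f=(r+\beta)f$, we find
\[
j(1+\beta)-h\beta=j-f\beta=(r-1)f\geq0.
\]
So \eqref{eq:theta} gives $\theta^\beta\leq m^{j(1+\beta)/k}\lesssim\Gamma_v^{1+\beta}$, and therefore
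\[
\frac{\mu\xi}{\Gamma_v}\lesssim\mu\,\xi^{1+\beta}\frac{\theta^\beta}{\Gamma_v^{1+\beta}}\lesssim\mu\,\xi^{1+\beta}.
\]
By \eqref{eq:moment}, the expected contribution of the third class is $O(q^{-h}|S|)$. By \eqref{eq:popular}, it is at least $\eta^2\delta m/2$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that $w$ is complete and that its least slope $\sigma$ is attained at exactly $t$ points. Put $X=(m/\log^{t-1}m)^{\sigma}$. Then $\theta\gtrsim X\lceil\delta q^{\kappa(w)}\rceil$.
\end{lemma}

\begin{proof}
Let $M$ be the total mass of the visited nodes with path $w$. We claim that $M\gtrsim mX$ whenever $Y_w\geq\eta m$. If $\sigma=0$, this holds because $Y_w\leq M$.

If $\sigma>0$, then every $j_i$ is positive. By \eqref{eq:b} and Lemma~\ref{lem:sum}, the nodes with $\Gamma_v\leq\epsilon X$ contribute
\[
\lesssim(\epsilon X)^{1/\sigma}\log^{t-1}(2+X)\lesssim\epsilon^{1/\sigma}m
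\]
to $Y_w$. Fix $\epsilon$ so that this contribution is at most $\eta m/2$. Every other node counted in $Y_w$ has $P_v\leq M_v/(\epsilon X)$, and the claim follows.

By \eqref{eq:popular}, $M\gtrsim mX$ with probability at least $\eta\delta>0$. The first bound of Lemma~\ref{lem:mass} now gives $|S|\gtrsim mX$, and the second gives $q^{-\kappa(w)}|S|\gtrsim\E M\gtrsim\delta mX$.
\end{proof}

\begin{proof}[Proof of the lower bound]
By the two lemmas, it remains to show that $X\lceil\delta q^{\kappa}\rceil\gtrsim\Theta$ for every complete path, where $\kappa=\kappa(w)$. The endpoint has slope at most $h/k$. Hence $\sigma\leq h/k$, and every point of slope $\sigma$ is critical. Let $(r,j)$ be the first such point, so that $\kappa\geq r(h-j)$.

If $r=k$, then $t=1$ and $X\lceil\delta q^\kappa\rceil\geq\Theta_{k,j}$. Suppose that $r<k$. Then $(r+1)\sigma\leq h$, and
\begin{equation}\label{eq:kappa}
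\kappa\geq r(h-j)=h-\sigma+(r-1)\big(h-(r+1)\sigma\big)\geq h-\sigma.
\end{equation}
Since $\kappa$ is an integer, $\kappa\geq h-\lfloor\sigma\rfloor$. If $t=1$, or if $\sigma$ is not a positive integer, then $X\gtrsim m^{\lfloor\sigma\rfloor}$, and so $X\lceil\delta q^\kappa\rceil\gtrsim\Theta_{1,\lfloor\sigma\rfloor}$.

We are left with the case where $t\geq2$ and $\sigma$ is a positive integer. If $\kappa\geq h-\sigma+1$, then $X\lceil\delta q^\kappa\rceil\gtrsim\Theta_{1,\sigma-1}$. Otherwise equality holds throughout \eqref{eq:kappa}. A later point $(r',j')$ of slope $\sigma$ has $r'>r$, and its rectangle adds area $(r'-r)(h-j')$ to that of $(r,j)$. This forces $j'=h$, and then $r'=h/\sigma\geq k$. Therefore
\[
t=2,\qquad h=k\sigma,\qquad\kappa=(k-1)\sigma,\qquad k\geq2.
\]
If $\sigma\geq2$, then $\kappa\geq k$ and $X\gtrsim m^{(h-1)/k}$, so $X\lceil\delta q^\kappa\rceil\gtrsim\Theta_{k,h-1}$. If $\sigma=1$, then $n=2k\geq4$ and $X\lceil\delta q^\kappa\rceil=\Theta_{\log}$.
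\end{proof}

\section{The restriction inequality for schemes}\label{sec:restriction}

The next proposition is an algebraic counterpart of the inequality of Busemann--Straus~\cite{BS} and Grinberg~\cite{Gri}, which bounds the mean $n$th power of the volume of a $k$-dimensional section of a convex body. The device of fixing a line in $V$ and passing to the quotient also appears, for sets, in \cite{DDL2}.

\begin{prop}\label{prop:moment}
Let $0\leq k\leq n$, let $\rho\geq q$ be a power of two, and let $S$ be a cluster of radius at most $\rho$. If $V$ is uniform in $\Gr(k,n)(\F_q)$, then
\[
\E\,|S\cap V|^n\lesssim(\rho/q)^{k(n-k)}|S|^k.
\]
\end{prop}

\begin{proof}
The cases $k=0$ and $k=n$ are trivial (with $0^0=1$). We assume $0<k<n$ and induct on $n$. Put $\Lambda=\rho/q\geq1$, and write $V=\{\ell_1=\dots=\ell_h=0\}$ for a uniformly random linearly independent tuple of rational forms. Take $Z_d\subseteq C_d$ from Proposition~\ref{prop:layers} with $Z=S$, and put $D_d=\nu(C_d)$, so that $\sum_d dD_d\lesssim|S|$.

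Label each branch of $C_d$ with a rational line in the smallest rational subspace containing its tangent. Let $B_{d,U}$ be the set of branches with label $U$, and let $B_d=\bigcup_{U\subseteq V}B_{d,U}$. Choose $z$ vanishing on no tangent and on no rational line. Proposition~\ref{prop:layers}(1) and Lemma~\ref{lem:split} give
\[
|S\cap V|\lesssim\sum_dG_d+\sum_{a=1}^h\sum_dH_{d,a},\qquad G_d=d\,|Z_d[z,B_d]\cap V|,\quad H_{d,a}=|Z_d[\ell_a]\cap V|.
\]

We first bound the slices. Let $Z'_d=Z_d\cap\{z=0\}$, so that $|Z'_d|\leq D_d$. By \eqref{eq:sizes},
\[
G_d^n\leq d^n\,\nu(B_d)\,|Z'_d\cap V|^{n-1}.
\]
A rational line $U$ lies in $V$ with probability at most $q^{-h}$. Conditionally on this, $V/U$ is a uniform rational $(k-1)$-dimensional subspace of $K^n/U$. The isomorphism $\ker z\to K^n/U$ carries $V\cap\ker z$ to $V/U$. Applying the inductive hypothesis to the image of $Z'_d$, we get
\[
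\E\,G_d^n\lesssim d^n\sum_U\nu(B_{d,U})\,q^{-h}\Lambda^{(k-1)h}D_d^{k-1}=(d/\rho)^h\Lambda^{kh}(dD_d)^k.
\]
The factors $(d/\rho)^h$ decay geometrically, so Minkowski's inequality gives $\E(\sum_dG_d)^n\lesssim\Lambda^{kh}|S|^k$.

For the cuts, fix $a$ and write $H_d=H_{d,a}$. Conditionally on $\ell_a$, the cluster $Z_d[\ell_a]\subseteq\ker\ell_a$ is fixed and $V$ is uniform in $\ker\ell_a$. So $\E H_d^{n-1}\lesssim\Lambda^{kh}D_d^k$ by induction. Also $H_d\leq d^k$ by \eqref{eq:radius}. Telescoping over powers of two $s$, we have
\[
\Big(\sum_dH_d\Big)^n\leq n\sum_sH_s\Big(\sum_{d\geq s}H_d\Big)^{n-1}\leq n\sum_ss^k\Big(\sum_{d\geq s}H_d\Big)^{n-1}.
\]
Minkowski's inequality in $L^{n-1}$, followed by Young's convolution inequality, now gives
\[
\E\Big(\sum_dH_d\Big)^n\lesssim\Lambda^{kh}\sum_s\Big(\sum_{d\geq s}(s/d)^{\frac{k}{n-1}}(dD_d)^{\frac{k}{n-1}}\Big)^{n-1}\lesssim\Lambda^{kh}\sum_d(dD_d)^k\lesssim\Lambda^{kh}|S|^k.\qedhere
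\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:restriction}]
Let $A=\F_q[x_1,\dots,x_n]/(g_1,\dots,g_n)$ be the coordinate ring of the complete intersection. Write $g_i(x)-g_i(y)=\sum_jg_{ij}(x,y)(x_j-y_j)$ with $\deg g_{ij}\leq Q-1$, and let $\Delta=\det(g_{ij})\in A\otimes A$. By \cite[\S3]{SS}, the map $\phi\mapsto(\phi\otimes1)(\Delta)$ is an isomorphism from the dual vector space of $A$ onto $A$. Hence $A$, and with it the coordinate ring of $S$, is spanned by polynomials of degree at most $n(Q-1)$.

By Lemma~\ref{lem:dilate}, $S_0$ has radius at most $nQ$. Apply Proposition~\ref{prop:moment} with $\rho\asymp q+Q$, and multiply by $|\Gr(k,n)(\F_q)|\leq4q^{kh}$.

For optimality, a single point shows that the factor must be at least $q^{kh}$. The scheme defined by $(x_1^Q,\dots,x_k^Q,x_{k+1},\dots,x_n)$ has degree $Q^k$ and lies in a $k$-plane, so the factor must also be at least $Q^{kh}$.
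\end{proof}

\section{Examples}\label{sec:examples}

Let $E$ be a rational subspace of dimension $r+j$, where $1\leq r\leq k$ and $0\leq j\leq h$. The number of $V\in\Gr(k,n)(\F_q)$ with $\dim(V\cap E)=r$ is
\[
q^{j(k-r)}\binom{r+j}{r}_q\binom{n-r-j}{k-r}_q\geq q^{kh-r(h-j)}.
\]
These directions therefore make up a proportion at least $\frac14q^{-r(h-j)}$.

\begin{example}\label{ex:flat}
Let $S$ be defined by $I_E+\fm^\rho$, where $\rho=r\lceil m^{1/r}\rceil$. Then $|S|\leq\rho^{r+j}\lesssim m^{1+j/r}$. If $\dim(V\cap E)=r$, then $|S\cap V|\geq\rho^r/r!\geq m$. So a proportion at least $\frac14q^{-r(h-j)}$ of the directions are $m$-rich.
\end{example}

\begin{example}\label{ex:log}
Let $n=2k\geq4$, with coordinates $x_1,x_2,y_1,\dots,y_{2k-2}$, and let $E=\{y=0\}$. For $M\geq2$, let $S$ be defined by
\[
\sum_{a\geq b\geq1,\ ab^{k-1}>M}\fm^{a-b}I_E^{\,b-1}.
\]
A monomial of total degree $a-1$ and of degree $b-1$ in $y$ survives in the quotient exactly when $ab^{k-1}\leq M$. Hence
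\[
|S|\lesssim\sum_{b^k\leq M}b^{2k-3}\Big(\frac{M}{b^{k-1}}\Big)^2\lesssim M^2\log M.
\]
The stabilizer of $E$ in $GL_n(\F_q)$ preserves $S$ and acts transitively on the directions with $\dim(V\cap E)=1$. So for such $V$ we may compute $|S\cap V|$ by counting the surviving monomials in $x_1,y_1,\dots,y_{k-1}$:
\[
|S\cap V|\gtrsim\sum_{b^k\leq M/2}b^{k-2}\,\frac{M}{b^{k-1}}\gtrsim M\log M.
\]
Take $M$ to be a large constant times $m/\log m$. Then $|S|\lesssim m^2/\log m$, and a proportion at least $\frac14q^{-(k-1)}$ of the directions are $m$-rich.
\end{example}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
First suppose that $\delta\leq1/2$. We use the standard random rotation argument. If a proportion $\pi$ of the directions are $m$-rich for $S$, take the union of $\lceil2\delta/\pi\rceil$ independent random images of $S$ under $GL_n(\F_q)$. The expected proportion of $m$-rich directions for the union is at least $1-e^{-2\delta}\geq\delta$, so $N(m,\delta)\leq\lceil2\delta/\pi\rceil\,|S|$. Examples~\ref{ex:flat} and~\ref{ex:log} now give $N(m,\delta)\lesssim m\Theta_{r,j}$ and $N(m,\delta)\lesssim m\Theta_{\log}$.

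Now suppose that $\delta>1/2$, and put $\rho=\min\{m^{1/k},q\}$. Then $\Theta_{r,j}\geq\rho^h/2$ for all $r$ and $j$. If $n=2k\geq4$, we also have $\Theta_{\log}\gtrsim m^{1/k}q^{k-1}\geq\rho^h$. Comparing with $\Theta_{1,0}$ and $\Theta_{k,h}$, we get
\begin{equation}\label{eq:full}
\Theta\asymp\min\{m^{h/k},q^h\}.
\end{equation}
Example~\ref{ex:flat} with $(r,j)=(k,h)$ makes every direction rich and has degree $O(m^{n/k})$. Alternatively, fix a rational subspace of dimension $h+1$. It contains at most $2q^h$ rational lines, and every $V$ contains one of them. Placing a cluster of length $m$ on each of these lines makes every direction rich, with degree at most $2mq^h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:special}]
Part (1) is Theorem~\ref{th:main} together with \eqref{eq:full}. In part (2) we have $\Theta_{1,j}\geq\delta q^h(m/q)^j\geq m^{h/k}$ for all $j$. We also have $\Theta_{k,h}=m^{h/k}$, and for $j<h$,
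\[
\Theta_{k,j}\geq m^{(j+1)/k}q^{k(h-j-1)}\geq m^{h/k}.
\]
Thus $\Theta=m^{h/k}$. If $\delta$ has smaller order than the stated threshold, then $\min\{\Theta_{1,0},\Theta_{k,h-1}\}=o(m^{h/k})$ as $m\to\infty$.
\end{proof}

\end{document}
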